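\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\ini}{{\rm in}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\hf}{\hat f}

\begin{document}

\title[A short proof of the Couette threshold in the plane]{A short proof of the $\frac13+$ stability threshold for the Couette flow in the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Liu and Zhao that the stability threshold of the Couette flow in $\R^2$ is at most $\frac13+$. The proof rests on one elementary bound for the sheared Biot--Savart kernel, used in physical space before the time $\nu^{-1/3}$ and in frequency space after it. It needs no quasi-linear decomposition, no ghost weights and no splitting into frequency regions. It applies to every initial vorticity whose $W^{3,1}$ norm is a small multiple of $\nu^{1/3}/\log(2+\nu^{-1})$, and it gives a pointwise bound for the Fourier transform of the solution.
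\end{abstract}

\maketitle

\section{Introduction}

Consider the Navier--Stokes equations on $\R^2$ with viscosity $0<\nu\le1$,
\[
\p_tv+v\cdot\nabla v+\nabla P=\nu\Delta v,\qquad \operatorname{div}v=0.
\]
The Couette flow $(y,0)$ is a steady solution. If $v=(y,0)+u$, then the vorticity $\omega=\p_yu^1-\p_xu^2$ of the perturbation evolves by
\begin{equation}\label{eq:w}
\left\{\begin{aligned}
&\p_t\omega+y\p_x\omega+u\cdot\nabla\omega=\nu\Delta\omega,\\
&u=(-\p_y,\p_x)(-\Delta)^{-1}\omega=K*\omega,\\
&\omega|_{t=0}=\omega_\ini,
\end{aligned}\right.
\end{equation}
where the Biot--Savart kernel satisfies $|K(x,y)|=(2\pi|(x,y)|)^{-1}$. By a global solution we mean a mild solution in $L^\infty_{\rm loc}([0,\infty);L^1\cap L^\infty)$.

\subsection{Backgrounds}
The linearization of \eqref{eq:w} was solved by Kelvin \cite{Kelvin}. His formula shows that the horizontal frequency $k$ is dissipated at a rate of at least $c\nu^{1/3}|k|^{2/3}$, which is called enhanced dissipation. Orr \cite{Orr} observed that the velocity decays even when $\nu=0$, which is called inviscid damping. The threshold problem, in the form given by Bedrossian, Germain and Masmoudi \cite{BGM}, asks for the least $\beta$ such that these effects persist for perturbations of size $\nu^\beta$ in a given norm. On $\T\times\R$ one can take
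\begin{itemize}
\item $\beta=0$ for sufficiently regular Gevrey data \cite{BMV}, following the inviscid result \cite{BM};
\item $\beta=\frac12$ for Sobolev data of low regularity \cite{BVW};
\item $\beta=\frac13$ for smoother Sobolev data \cite{MZ,WZ}.
\end{itemize}

On $\R^2$ both effects degenerate as $k\to0$. Wang and Wang \cite{WW} studied this case through the Green function, and Arbon and Bedrossian \cite{AB} reached $\beta=\frac12$ up to a logarithm. Li, Liu and Zhao \cite{LLZ} then obtained every $\beta>\frac13$. Their method was adapted to the Boussinesq system in \cite{CWY}. In the channel $\R\times[-1,1]$, Chen, Li and Miao \cite{CLM} obtained $\beta=\frac13$ for data that are integrable in $x$, using quasi-linearization and a dyadic decomposition in time. For the long-time behavior of \eqref{eq:w} without a size restriction, see \cite{LZZ}.

The purpose of this paper is to give a direct proof of the main theorem of \cite{LLZ}.

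\subsection{Main results}
We write $\jp{b}=(1+|b|^2)^{1/2}$ for a scalar or vector $b$, and $\varphi(D_x)$ for the Fourier multiplier with symbol $\varphi(k)$. Set $\lambda(k)=\min(1,|k|^{2/3})$. The following is \cite[Theorem 1.1]{LLZ}.

\begin{thm}[Li--Liu--Zhao]\label{thm:main}
Let $\delta>0$ and $0<\epsilon<\frac12$. There are $c,\nu_0\in(0,1)$ and $C>0$ with the following property. If $0<\nu\le\nu_0$ and
\begin{equation}\label{eq:hyp}
\big\|\jp{D_x,D_y}^6\jp{\tfrac1{D_x}}^4\omega_\ini\big\|_{L^2}
+\big\|\jp{D_x,D_y}^5\jp{\tfrac1{D_x}}^4\omega_\ini\big\|_{L^1}\le\nu^{\frac13+\delta},
\end{equation}
then \eqref{eq:w} has a unique global solution, and this solution exhibits
\begin{itemize}
\item[(1)] enhanced dissipation:
\begin{equation}\label{eq:ED}
\sup_{t\ge0}\big\|e^{c\nu^{1/3}\lambda(D_x)t}\jp{D_x}\jp{\tfrac1{D_x}}^\epsilon\omega(t)\big\|_{L^2}\le C\nu^{\frac13+\delta};
\end{equation}
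\item[(2)] inviscid damping:
\begin{equation}\label{eq:ID}
\Big(\int_0^\infty\big\|e^{c\nu^{1/3}\lambda(D_x)t}\jp{D_x}\jp{\tfrac1{D_x}}^\epsilon\p_xu(t)\big\|_{L^2}^2\,dt\Big)^{\frac12}\le C\nu^{\frac13+\delta}.
\end{equation}
\end{itemize}
\end{thm}

We deduce it from a stronger statement.

\begin{thm}\label{thm:pt}
There are absolute constants $c_0,C>0$ with the following property. If $0<\nu\le1$ and
\begin{equation}\label{eq:small}
a:=\|\omega_\ini\|_{W^{3,1}}\le\frac{c_0\,\nu^{1/3}}{\log(2+\nu^{-1})},
\end{equation}
then \eqref{eq:w} has a unique global solution, and for all $t\ge0$ and $(k,\xi)\in\R^2$,
\begin{equation}\label{eq:pt}
|\hat\omega(t,k,\xi)|\le\frac{Ca}{\jp{k,\xi+kt}^{3}}\,
\exp\Big(-\sqrt{\tfrac{\nu}{12}}\;|k|\,(t-\nu^{-1/3})_+^{3/2}\Big).
\end{equation}
\end{thm}

\begin{rmk}
Section \ref{sec:main} shows that \eqref{eq:small} alone implies \eqref{eq:ED} and \eqref{eq:ID}, for any $0<c\le1$ and with right-hand side $C(\epsilon)a$. In particular the weight $\jp{1/D_x}^4$ in \eqref{eq:hyp} can be dropped. In \cite[Remark 1.3]{LLZ} it is asked whether data in $H^m\cap W^{m,1}\cap\dot H^{-1}$ are stable for $\beta\ge\frac13$. If stability is measured with the rate $\lambda$, as in Theorem \ref{thm:main}, the answer is therefore yes for $\beta>\frac13$. We do not treat the endpoint $\beta=\frac13$.
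\end{rmk}

\begin{rmk}
That $\nu^\delta$ can be replaced by a logarithmic factor is already stated in \cite[Remark 1.1]{LLZ}. That paper also contains a secondary theorem on rough data of size $\nu^{1/2}$, which we neither use nor reprove.
\end{rmk}

\subsection{Challenges and ideas}
The proof in \cite{LLZ} is mainly based on $L^2$ norms. These allow the Fourier transform to concentrate near $k=0$ and near the resonant frequencies that produce echoes. To deal with this, the authors subtract the linear solution and estimate the remainder in $H^3$ and $W^{2,p}$ up to the time $\nu^{-1/6}$. After that time they use three ghost weights, one of them designed for the echoes, and estimate four kinds of interaction in several frequency regions.

We use norms of $L^1$ type, which exclude such concentration. On $\R^2$ the shear stretches an integrable vorticity into a long thin filament, and the velocity induced by this filament is small. More precisely, in sheared coordinates the Biot--Savart law gains the factor
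\begin{equation}\label{eq:h}
h(t)=\frac{\log(2+t)}{\jp t}
\end{equation}
at every time, with no exceptional resonant times (Lemma \ref{lem:kernel}). The gradient in $u\cdot\nabla\omega$ can then be paid for in two ways. Let $a$ be the size of the data and let $T\ge2$.
\begin{itemize}
\item For $t\le T$ we use the transport structure in $W^{3,1}$. The gradient costs $\jp t$, so the estimate closes if $a\int_0^T\jp th(t)\,dt\approx aT\log T$ is small.
\item For $t\ge T$ we use Duhamel's formula at each frequency. The gradient costs $\nu^{-1/2}$ in $L^2_t$, so the estimate closes if $a\nu^{-1/2}\|h\|_{L^2(T,\infty)}\approx a(\nu T)^{-1/2}\log T$ is small.
\end{itemize}
The two conditions coincide at $T=\nu^{-1/3}$, where they become \eqref{eq:small}.

Several ingredients are borrowed. Treating a first time interval by the transport structure and a second by the viscosity is the scheme of Wei and Zhang \cite{WZ} and of \cite{LLZ}. That spatial localization weakens echoes, and that this can be measured by supremum norms of the Fourier transform, was shown for the Vlasov equation by Bedrossian, Masmoudi and Mouhot \cite{BMM}. Decay of the velocity through spreading of the vorticity is studied for the Euler equations near the Couette flow by Guo and Luo \cite{GL}, who also give rates for the linear flow. Pointwise Fourier estimates for the Navier--Stokes equations go back to Le Jan and Sznitman \cite{LS}. Finally, our exponential weight is the analogue for Kelvin's propagator of the weight $e^{\sqrt t|\xi|}$ of Lemari\'e-Rieusset \cite{LR}, which descends from the work of Foias and Temam \cite{FT}.

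\subsection{Outline of the paper and Notations}
Section \ref{sec:lin} contains the estimates for the kernel and the linear propagator. Theorem \ref{thm:pt} is proved in Section \ref{sec:pt}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

\smallskip
\noindent{\bf Notations:} $A\lesssim B$ means $A\le CB$, with an absolute constant $C$ unless another dependence is stated. We use $\hat g(p)=\int_{\R^2}e^{-ip\cdot X}g(X)\,dX$ and
\[
\|g\|_{W^{m,1}}=\sum_{|\alpha|\le m}\|\p^\alpha g\|_{L^1},\qquad
\|g\|_{L^1_zL^\infty_y}=\int_\R\|g(z,\cdot)\|_{L^\infty}\,dz.
\]
We recall that $W^{1,1}(\R^2)\subset L^2$, $W^{2,1}(\R^2)\subset L^\infty$ and $\|g\|_{L^1_zL^\infty_y}\le\|\p_yg\|_{L^1}$.

\section{Linear estimates}\label{sec:lin}

We work in the usual sheared coordinates:
\[
f(t,z,y)=\omega(t,z+ty,y),\qquad U(t,z,y)=u(t,z+ty,y).
\]
Put $\nabla_L=(\p_z,\p_y-t\p_z)$, $\Delta_L=\nabla_L\cdot\nabla_L$ and $K_t(z,y)=K(z+ty,y)$. Then \eqref{eq:w} becomes
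\begin{equation}\label{eq:f}
\p_tf+U\cdot\nabla_Lf=\nu\Delta_Lf,\qquad U=K_t*f,\qquad f(0)=\omega_\ini,
\end{equation}
and $\nabla_L\cdot U=0$. For a frequency $p=(k,\xi)$ write $p_t=(k,\xi-kt)$. The symbol of $\nabla_L$ is $ip_t$, and
\begin{equation}\label{eq:hat}
\hf(t,p)=\hat\omega(t,p_t),\qquad|\hat U(t,p)|=\frac{|\hf(t,p)|}{|p_t|}.
\end{equation}

The following lemma is the key estimate. The function $h$ is defined in \eqref{eq:h}.

\begin{lem}\label{lem:kernel}
For $t\ge0$ and measurable $H\ge0$,
\[
\int_{\R^2}\frac{H(z,y)}{|(z+ty,y)|}\,dz\,dy\lesssim h(t)\big(\|H\|_{L^\infty}+\|H\|_{L^1_zL^\infty_y}+\|H\|_{L^1}\big).
\]
\end{lem}

\begin{proof}
The ellipse $E_R=\{(z,y):|(z+ty,y)|\le R\}$ has area $\pi R^2$. For fixed $z$, the point $(z+ty,y)$ moves along a line with speed $\jp t$ as $y$ varies. So each vertical section of $E_R$ has length at most $2R/\jp t$. Hence
\[
\int_{E_R}H\le\min\Big\{\pi R^2\|H\|_{L^\infty},\ \frac{2R}{\jp t}\|H\|_{L^1_zL^\infty_y},\ \|H\|_{L^1}\Big\}.
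\]
Since $r^{-1}=\int_r^\infty R^{-2}dR$, the integral in the lemma equals $\int_0^\infty\big(\int_{E_R}H\big)R^{-2}\,dR$. We use the three bounds on $(0,\jp t^{-1})$, $(\jp t^{-1},\jp t)$ and $(\jp t,\infty)$ respectively, and find that it is at most
\[
\frac1{\jp t}\Big(\pi\|H\|_{L^\infty}+4\log\jp t\,\|H\|_{L^1_zL^\infty_y}+\|H\|_{L^1}\Big).\qedhere
\]
\end{proof}

The kernel and its symbol have the same shape, so the lemma applies on both sides of the Fourier transform.

\begin{col}\label{col}
For $t\ge0$, $j\in\{0,1,2\}$ and $p\in\R^2$,
\begin{align}
\|(K_t*g_1)\,g_2\|_{L^1}&\lesssim h(t)\,\|g_1\|_{W^{j,1}}\|g_2\|_{W^{2-j,1}},\label{eq:phys}\\
\int_{\R^2}\frac{dq}{|q_t|\,\jp{p-q}^3}&\lesssim h(t).\label{eq:four}
\end{align}
\end{col}

\begin{proof}
The left side of \eqref{eq:phys} is at most $\int|K_t|H$, where
\[
H(X)=\int_{\R^2}|g_1(X'-X)|\,|g_2(X')|\,dX'.
\]
We check that each of the three norms of $H$ in Lemma \ref{lem:kernel} is $\lesssim\|g_1\|_{W^{j,1}}\|g_2\|_{W^{2-j,1}}$. For $L^1$ this is Fubini's theorem. For $L^\infty$ it is H\"older's inequality, because $(g_1,g_2)$ lies in $L^1\times L^\infty$, $L^2\times L^2$ or $L^\infty\times L^1$ when $j=0$, $1$ or $2$. For the mixed norm, if $j\ge1$ then
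\[
\|H\|_{L^1_zL^\infty_y}\le\|g_1\|_{L^1_zL^\infty_y}\|g_2\|_{L^1}\le\|\p_yg_1\|_{L^1}\|g_2\|_{L^1},
\]
and if $j=0$ we exchange the roles of $g_1$ and $g_2$.

For \eqref{eq:four}, substitute $q=(-y,z)$, so that $|q_t|=|(z+ty,y)|$. Then apply the lemma to a translate of $\jp{z,y}^{-3}$. Its three norms are finite and do not depend on the translation.
\end{proof}

By Kelvin's formula, the propagator $S(t,s)$ of $\p_t-\nu\Delta_L$ is the Fourier multiplier with symbol $e^{-Q(s,t,p)}$, where
\[
Q(s,t,p)=\nu\int_s^t|p_\tau|^2\,d\tau.
\]

\begin{lem}
For $0\le t_0\le t$, $p=(k,\xi)$ and $q\in\R^2$,
\begin{gather}
\sqrt{Q(t_0,t,p)}\le\sqrt{Q(t_0,t,q)}+\sqrt{Q(t_0,t,p-q)},\label{eq:Q1}\\
Q(t_0,t,p)\ge\tfrac1{12}\nu k^2(t-t_0)^3,\label{eq:Q2}\\
\int_{t_0}^t|p_s|^2e^{-Q(s,t,p)}\,ds\le\nu^{-1}.\label{eq:Q3}
\end{gather}
\end{lem}

\begin{proof}
Since $p\mapsto p_\tau$ is linear, \eqref{eq:Q1} is the triangle inequality in $L^2(t_0,t)$. The integral $\int_{t_0}^t(\xi-k\tau)^2d\tau$ is smallest at $\xi=k(t_0+t)/2$, which gives \eqref{eq:Q2}. The integrand in \eqref{eq:Q3} equals $\nu^{-1}\p_se^{-Q(s,t,p)}$.
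\end{proof}

\section{Proof of Theorem \ref{thm:pt}}\label{sec:pt}

Throughout this section $T_0=\nu^{-1/3}$, and we may assume $a>0$. Since $1\le T_0\le\nu^{-1}$, the hypothesis \eqref{eq:small} gives
\begin{equation}\label{eq:aT}
aT_0\log(2+T_0)\le c_0.
\end{equation}

\subsection{Preliminaries}
The mild form of \eqref{eq:f} is
\begin{equation}\label{eq:duh}
f(t)=S(t,t_0)f(t_0)-\int_{t_0}^tS(t,s)\,\nabla_L\cdot(Uf)(s)\,ds,\qquad0\le t_0\le t.
\end{equation}
For fixed $\nu$, global well-posedness is classical and needs no smallness. We recall the argument. None of its constants enters the later estimates.

\begin{lem}\label{lem:wp}
If $\omega_\ini\in W^{3,1}$, then \eqref{eq:f} has a unique global solution. It belongs to $C([0,\infty);W^{3,1})$, and to $C((0,\infty);W^{m,1})$ for every $m$.
\end{lem}

\begin{proof}
Fix a bounded time interval. In this proof constants may depend on that interval, on $\nu$ and on $m\ge3$. The operator $S(t,s)$ is convolution with a Gaussian probability density, and $Q(s,t,p)\gtrsim(t-s)|p|^2$. Hence $\nabla S(t,s)$ has norm $\lesssim(t-s)^{-1/2}$ on every $L^r$, $1\le r\le\infty$.

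Since $K_t$ is bounded in $L^1+L^\infty$, the bilinear map $(g_1,g_2)\mapsto(K_t*g_1)g_2$ is bounded on $L^1\cap L^\infty$. It also satisfies
\begin{equation}\label{eq:tame}
\|(K_t*g_1)g_2\|_{W^{m,1}}\lesssim\|g_1\|_{L^1\cap L^\infty}\|g_2\|_{W^{m,1}}+\|g_1\|_{W^{m,1}}\|g_2\|_{L^1\cap L^\infty}.
\end{equation}
This follows from Leibniz's rule and the Gagliardo--Nirenberg inequalities \cite{N}
\[
\|\nabla^ig\|_{L^{n/i}}\lesssim\|g\|_{L^\infty}^{1-\frac in}\|\nabla^ng\|_{L^1}^{\frac in},\qquad
\|\nabla^ig\|_{L^1}\lesssim\|g\|_{L^1}^{1-\frac in}\|\nabla^ng\|_{L^1}^{\frac in}\qquad(0\le i\le n),
\]
used for the $L^1$ part and the $L^\infty$ part of $K_t$ respectively.

The contraction principle applied to \eqref{eq:duh} now gives local existence and uniqueness, both in $L^1\cap L^\infty$ and in $W^{m,1}$. Applied in the norm $\sup_t(\|f\|_{W^{m,1}}+t^{1/2}\|f\|_{W^{m+1,1}})$, it shows that the solution gains one derivative at positive times, and hence any number of them. As $\nabla_L\cdot U=0$, the $L^1$ and $L^\infty$ norms of $f$ do not increase. So \eqref{eq:duh} and \eqref{eq:tame} give a linear integral inequality for $\|f\|_{W^{m,1}}$ with kernel $(t-s)^{-1/2}$, which excludes blow-up.
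\end{proof}

On both time scales we close the estimate with the same elementary fact. Let $A>0$ and $b\ge0$, and let $Y\ge0$ be measurable and locally bounded on an interval $I$ with left endpoint $t_0\in I$. Then
\begin{equation}\label{eq:ode}
Y(t)\le A+\int_{t_0}^tbY^2\,ds\ \text{ on }I\quad\text{and}\quad A\int_Ib\,ds\le\tfrac12
\quad\Longrightarrow\quad Y\le2A\ \text{ on }I.
\end{equation}
Indeed, $Z=A+\int_{t_0}^tbY^2$ satisfies $Z'\le bZ^2$, so $1/Z\ge1/A-\int_Ib\ge1/(2A)$.

\subsection{Estimates in the short time scale $t\le\nu^{-1/3}$}

\begin{prop}\label{prop:short}
If $c_0$ is small enough, then $\|f(t)\|_{W^{3,1}}\le2a$ for $0\le t\le T_0$.
\end{prop}

\begin{proof}
Let $Y(t)=\|f(t)\|_{W^{3,1}}$ and $|\alpha|\le3$. The derivative $\p^\alpha=\p^\alpha_{z,y}$ commutes with $\nabla_L$ and with convolution by $K_t$. Therefore
\[
(\p_t+U\cdot\nabla_L-\nu\Delta_L)\p^\alpha f=F_\alpha:=-\sum_{0\ne\gamma\le\alpha}\binom\alpha\gamma(K_t*\p^\gamma f)\cdot\nabla_L\p^{\alpha-\gamma}f.
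\]
Multiply by a smooth increasing approximation of $\operatorname{sgn}\p^\alpha f$ and integrate. The transport term vanishes because $\nabla_L\cdot U=0$, and the viscous term has a favorable sign. In the limit,
\[
\|\p^\alpha f(t)\|_{L^1}\le\|\p^\alpha\omega_\ini\|_{L^1}+\int_0^t\|F_\alpha(s)\|_{L^1}\,ds.
\]
In each term of $F_\alpha$ we have $1\le|\gamma|\le3$, so \eqref{eq:phys} applies with $j=3-|\gamma|$. It bounds the $L^1$ norm of that term by a constant times
\[
h(t)\,\|\p^\gamma f\|_{W^{3-|\gamma|,1}}\,\|\nabla_L\p^{\alpha-\gamma}f\|_{W^{|\gamma|-1,1}}\lesssim\jp th(t)\,Y(t)^2.
\]
Summing over $\alpha$, we obtain
\[
Y(t)\le a+C\int_0^t\log(2+s)\,Y(s)^2\,ds.
\]
The claim follows from \eqref{eq:aT} and \eqref{eq:ode} once $Cc_0\le\frac12$.
\end{proof}

\subsection{Estimates in the long time scale $t\ge\nu^{-1/3}$}

\begin{prop}\label{prop:long}
If $c_0$ is small enough, then for $t\ge T_0$ and $p\in\R^2$,
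\[
|\hf(t,p)|\lesssim a\,\jp p^{-3}e^{-\sqrt{Q(T_0,t,p)}}.
\]
\end{prop}

\begin{proof}
Fix $N>0$, and for $t\ge T_0$ set
\[
\rho(t,p)=\min\big\{N,\sqrt{Q(T_0,t,p)}\big\},\qquad B(t)=\sup_{p\in\R^2}\jp p^3e^{\rho(t,p)}|\hf(t,p)|.
\]
No constant below depends on $N$. We have $\jp p^3|\hf|\lesssim\|f\|_{W^{3,1}}$. So $B$ is locally bounded by Lemma \ref{lem:wp}, and $B(T_0)\lesssim a$ by Proposition \ref{prop:short}. As a supremum of continuous functions, $B$ is measurable.

We first bound the product $Uf$ at a time $s\ge T_0$. By \eqref{eq:Q1}, $\rho(s,p)\le\rho(s,q)+\rho(s,p-q)$. Also $\jp p^3\lesssim\jp q^3+\jp{p-q}^3$. Hence \eqref{eq:hat} and \eqref{eq:four} give
\begin{equation}\label{eq:prod}
\begin{aligned}
\jp p^3e^{\rho(s,p)}|\widehat{Uf}(s,p)|
&\lesssim B(s)^2\int_{\R^2}\frac{\jp p^3}{|q_s|\,\jp q^3\jp{p-q}^3}\,dq\\
&\lesssim B(s)^2\int_{\R^2}\Big(\frac1{\jp{p-q}^3}+\frac1{\jp q^3}\Big)\frac{dq}{|q_s|}
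\lesssim h(s)B(s)^2.
\end{aligned}
\end{equation}

Next, half of the dissipation pays for the growth of the weight. For $T_0\le s\le t$ we have $Q(T_0,t,p)=Q(T_0,s,p)+Q(s,t,p)$, and so
\begin{equation}\label{eq:rho}
\rho(t,p)\le\rho(s,p)+\sqrt{Q(s,t,p)}\le\rho(s,p)+\tfrac12+\tfrac12Q(s,t,p).
\end{equation}

Now take the Fourier transform of \eqref{eq:duh} with $t_0=T_0$. We use \eqref{eq:rho} and \eqref{eq:prod}, and then the Cauchy--Schwarz inequality with \eqref{eq:Q3}:
\begin{align*}
\jp p^3e^{\rho(t,p)}|\hf(t,p)|
&\lesssim B(T_0)+\int_{T_0}^t|p_s|\,e^{-\frac12Q(s,t,p)}\,h(s)B(s)^2\,ds\\
&\lesssim a+\nu^{-\frac12}\Big(\int_{T_0}^th(s)^2B(s)^4\,ds\Big)^{\frac12}.
\end{align*}
Thus, with an absolute constant $C_1$,
\[
B(t)^2\le C_1a^2+C_1\nu^{-1}\int_{T_0}^th(s)^2B(s)^4\,ds.
\]
Since $\nu^{-1}=T_0^3$, it follows from \eqref{eq:aT} that
\[
a^2\nu^{-1}\int_{T_0}^\infty h(s)^2\,ds\lesssim a^2\,T_0^3\,\frac{\log^2(2+T_0)}{T_0}\le c_0^2.
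\]
For small $c_0$, \eqref{eq:ode} with $Y=B^2$ gives $B(t)^2\le2C_1a^2$ for all $t\ge T_0$. It remains to let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pt}]
Existence and uniqueness are given by Lemma \ref{lem:wp}. Recall that $\hat\omega(t,k,\xi)=\hf(t,k,\xi+kt)$. For $t\le T_0$, \eqref{eq:pt} follows from Proposition \ref{prop:short}. For $t\ge T_0$, it follows from Proposition \ref{prop:long} and \eqref{eq:Q2}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first check that \eqref{eq:hyp} implies \eqref{eq:small}. Let $G=\jp{D_x,D_y}^5\jp{\frac1{D_x}}^4\omega_\ini$. Since $\jp{1/k}^{-2}=1-\jp k^{-2}$,
\[
\omega_\ini=\jp{D_x,D_y}^{-5}\big(1-\jp{D_x}^{-2}\big)^2G.
\]
The operator $\jp{D_x}^{-2}$ is convolution in $x$ with $\frac12e^{-|x|}$, so it is bounded on $L^1$. The operator $\jp{D_x,D_y}^{-5}$ is convolution with the Bessel kernel $\frac1{6\pi}(1+|X|)e^{-|X|}$, which belongs to $W^{3,1}(\R^2)$. Hence
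\[
a=\|\omega_\ini\|_{W^{3,1}}\lesssim\|G\|_{L^1}\le\nu^{\frac13+\delta}.
\]
So \eqref{eq:small} holds for $\nu\le\nu_0(\delta)$, and Theorem \ref{thm:pt} provides a unique global solution.

Fix any $c\in(0,1]$, for instance $c=\frac12$, and put $r=\sqrt{\nu/12}\,|k|(t-\nu^{-1/3})_+^{3/2}$. The definition of $\lambda$ and the arithmetic--geometric mean inequality give
\[
c\nu^{\frac13}\lambda(k)t\le1+\nu^{\frac13}|k|^{\frac23}(t-\nu^{-\frac13})_+=1+(12r^2)^{\frac13}\le5+r.
\]
By \eqref{eq:pt}, for all $t\ge0$ and $p=(k,\xi)$ with $k\neq0$,
\begin{equation}\label{eq:W}
e^{c\nu^{1/3}\lambda(k)t}\jp k\jp{\tfrac1k}^\epsilon|\hf(t,p)|\lesssim a\,W(p),\qquad
W(p):=\jp k\jp{\tfrac1k}^\epsilon\jp p^{-3}.
\end{equation}
The majorant $W$ does not depend on time. Since $\epsilon<\frac12$,
\[
\|W\|_{L^2}^2\lesssim\int_\R\jp k^{-3}\jp{\tfrac1k}^{2\epsilon}\,dk<\infty.
\]
The shear preserves $L^2$ norms and turns $D_x$ into $D_z$. So \eqref{eq:ED} follows from \eqref{eq:W} and Plancherel's theorem. By \eqref{eq:hat} and \eqref{eq:W}, the square of the left side of \eqref{eq:ID} is at most a constant times
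\[
a^2\int_{\R^2}W(p)^2\int_0^\infty\frac{k^2}{k^2+(\xi-kt)^2}\,dt\,dp\le\pi a^2\|W\|_{L^2}^2.
\]
This proves \eqref{eq:ID}, and with it Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{AB} {\sc R.~Arbon and J.~Bedrossian}, {\em Quantitative hydrodynamic stability for Couette flow on unbounded domains with Navier boundary conditions}, arXiv:2404.02412 (2024).

\bibitem{BGM} {\sc J.~Bedrossian, P.~Germain, and N.~Masmoudi}, {\em On the stability threshold for the 3D Couette flow in Sobolev regularity}, Ann. of Math. (2), 185 (2017), pp.~541--608.

\bibitem{BM} {\sc J.~Bedrossian and N.~Masmoudi}, {\em Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations}, Publ. Math. Inst. Hautes \'Etudes Sci., 122 (2015), pp.~195--300.

\bibitem{BMM} {\sc J.~Bedrossian, N.~Masmoudi, and C.~Mouhot}, {\em Landau damping in finite regularity for unconfined systems with screened interactions}, Comm. Pure Appl. Math., 71 (2018), pp.~537--576.

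\bibitem{BMV} {\sc J.~Bedrossian, N.~Masmoudi, and V.~Vicol}, {\em Enhanced dissipation and inviscid damping in the inviscid limit of the Navier--Stokes equations near the two dimensional Couette flow}, Arch. Ration. Mech. Anal., 219 (2016), pp.~1087--1159.

\bibitem{BVW} {\sc J.~Bedrossian, V.~Vicol, and F.~Wang}, {\em The Sobolev stability threshold for 2D shear flows near Couette}, J. Nonlinear Sci., 28 (2018), pp.~2051--2075.

\bibitem{CLM} {\sc Q.~Chen, Z.~Li, and C.~Miao}, {\em The optimal transition threshold for the 2D Couette flow in the infinite channel}, arXiv:2510.18365 (2025).

\bibitem{CWY} {\sc Y.~Chen, W.~Wang, and G.~Yang}, {\em Stability threshold of Couette flow for Boussinesq equations in $\R^2$}, arXiv:2508.11908 (2025).

\bibitem{FT} {\sc C.~Foias and R.~Temam}, {\em Gevrey class regularity for the solutions of the Navier--Stokes equations}, J. Funct. Anal., 87 (1989), pp.~359--369.

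\bibitem{GL} {\sc D.~Guo and X.~Luo}, {\em Inviscid damping without derivatives near Couette flow}, arXiv:2608.24840 (2026).

\bibitem{Kelvin} {\sc Lord Kelvin}, {\em Stability of fluid motion: rectilinear motion of viscous fluid between two parallel plates}, Phil. Mag., 24 (1887), pp.~188--196.

\bibitem{LS} {\sc Y.~Le Jan and A.-S.~Sznitman}, {\em Stochastic cascades and 3-dimensional Navier--Stokes equations}, Probab. Theory Related Fields, 109 (1997), pp.~343--366.

\bibitem{LR} {\sc P.~G.~Lemari\'e-Rieusset}, {\em Une remarque sur l'analyticit\'e des solutions milds des \'equations de Navier--Stokes dans $\R^3$}, C. R. Acad. Sci. Paris S\'er. I Math., 330 (2000), pp.~183--186.

\bibitem{LLZ} {\sc H.~Li, N.~Liu, and W.~Zhao}, {\em Stability threshold of the two-dimensional Couette flow in the whole plane}, arXiv:2501.10818 (2025).

\bibitem{LZZ} {\sc N.~Liu, P.~Zhang, and W.~Zhao}, {\em Nonlinear evolution toward the linear diffusive profile in the presence of Couette flow}, arXiv:2505.08486 (2025).

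\bibitem{MZ} {\sc N.~Masmoudi and W.~Zhao}, {\em Stability threshold of two-dimensional Couette flow in Sobolev spaces}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 39 (2022), pp.~245--325.

\bibitem{N} {\sc L.~Nirenberg}, {\em On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3), 13 (1959), pp.~115--162.

\bibitem{Orr} {\sc W.~M.~Orr}, {\em The stability or instability of the steady motions of a perfect liquid and of a viscous liquid}, Proc. Roy. Irish Acad. Sect. A, 27 (1907), pp.~9--68.

\bibitem{WW} {\sc G.~Wang and W.~Wang}, {\em Transition threshold for the 2-D Couette flow in whole space via Green's function}, arXiv:2404.11878 (2024).

\bibitem{WZ} {\sc D.~Wei and Z.~Zhang}, {\em Nonlinear enhanced dissipation and inviscid damping for the 2D Couette flow}, Tunis. J. Math., 5 (2023), pp.~573--592.

\end{thebibliography}

\end{document}
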